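\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\co}{\colon}
\newcommand{\del}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TW}{\mathcal{TW}}
\newcommand{\AZ}{\mathsf{AZ}}
\newcommand{\ZZZ}{\mathbf{Z}}
\newcommand{\aaa}{\mathbf{a}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\balpha}{\boldsymbol\alpha}
\newcommand{\bbeta}{\boldsymbol\beta}
\newcommand{\SFH}{\mathit{SFH}}
\newcommand{\SFC}{\mathit{SFC}}
\newcommand{\CFA}{\widehat{\mathit{CFA}}}
\newcommand{\BSD}{\widehat{\mathit{BSD}}}
\newcommand{\BSA}{\widehat{\mathit{BSA}}}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\newtheorem{THM}{Theorem}
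\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\title{Joining and gluing by composition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zarev's theorems on the join and gluing maps in sutured Floer homology, and on their relation to the bordered algebra and modules. One count of polygons identifies the sutured complexes involved with complexes of module homomorphisms, and we define the join map to be composition. Associativity, the identity property and the description of the bordered invariants then hold on the chain level. Symmetry and independence from choices follow together from one elementary duality argument.
\end{abstract}

\maketitle

\section{Introduction}

Heegaard Floer homology extends to 3--manifolds with boundary in two ways. Juh\'asz's sutured Floer homology~\cite{Juh06} assigns a vector space $\SFH(Y,\Gamma)$ to a manifold with a dividing set $\Gamma$ on its boundary. The bordered theory of Lipshitz, Ozsv\'ath and Thurston~\cite{LOT18} assigns a differential algebra $\A(F)$ to a parametrized surface, and a module $\CFA(Y)$ to a manifold bounded by it. Zarev gave a common generalization in~\cite{Zar09}. In~\cite{Zar10} he used it to construct join and gluing maps on $\SFH$, and showed that they recover the product on $H_*(\A(F))$ and its action on $H_*(\CFA(Y))$.

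Zarev's join map is induced by an $A_\infty$--bimodule morphism $M\otimes M^\vee\to A^\vee$. To work with it, he extends the bordered sutured invariants and their pairing theorem to diagrams with both $\alpha$-- and $\beta$--arcs, and develops a graphical calculus for $A_\infty$--morphisms. Invariance and the identity property each require the construction of an explicit homotopy equivalence of bimodules.

Here we prove the same theorems with one count of polygons and some linear algebra. The only Floer theory we quote is the invariance of the one-sided modules of~\cite{Zar09} and their description by nice diagrams.

\subsection{Results}

We work over $\mathbb{Z}/2$ and ignore gradings, as in~\cite{Zar10}. Suppose that a sutured manifold $Y_1$ contains a partially sutured manifold $W$, and that $Y_2$ contains its mirror $\ol W$. The \emph{join} $Y_1\Cup_WY_2$ is formed by deleting $W$ and $\ol W$ and attaching the complements to each other, with the smallest positive twist that makes the sutures agree. When $W$ is a collar of a surface $F\subset\del Y_1$, the join is called the \emph{gluing along $F$}. Section~\ref{sec:top} has the precise definitions. The first result combines Theorems 1 and 4 of~\cite{Zar10}.

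\begin{THM}\label{thm:join}
For balanced sutured manifolds $Y_1\supset W$ and $Y_2\supset\ol W$ there is a well defined map
\[
\Psi_W\co\SFH(Y_1)\otimes\SFH(Y_2)\to\SFH(Y_1\Cup_WY_2)
\]
with the following properties.
\begin{enumerate}
\item Symmetry: $\Psi_W$ agrees with the map $\Psi_{\ol W}$ for joining $Y_2$ to $Y_1$.
\item Associativity: if $W\subset Y_1$ and $W'\subset Y_3$, and $Y_2$ contains disjoint copies of their mirrors, then
$\Psi_{W'}\circ\Psi_W=\Psi_W\circ\Psi_{W'}=\Psi_{W\sqcup W'}$.
\item Identity: the double $\mathcal D(W)$ carries a class $\Delta_W\in\SFH(\mathcal D(W))$ such that, for every $Y\supset W$, we have $Y\Cup_W\mathcal D(W)\cong Y$ and $\Psi_W(\cdot\otimes\Delta_W)=\id$.
\end{enumerate}
In particular, gluing along $F$ has a map $\Psi_F$ with these properties. In that case the double is $F\times[0,1]$ with a suitable dividing set.
\end{THM}

``Well defined'' has the same meaning as in~\cite[Theorem 4.6]{Zar10}: the maps obtained from two sets of auxiliary choices are \emph{equivalent}, that is, intertwined by isomorphisms of the three groups. Over a field this is the same as a homotopy commutative square of chain maps. The three properties are understood in this sense too. As in~\cite{Zar10}, naturality of the isomorphisms is not part of the statement; see the discussion in~\cite[Section 1]{LS}.

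Now let $F$ be a closed parametrized surface of genus $g$, and let $F'$ be the complement of a disc in $F$. Each $I\subset\{1,\dots,2g\}$ determines a dividing set $\Gamma_I$ on $F$, described in Section~\ref{sec:bordered-SFH}. Let $\Gamma_{I\to J}$ be the dividing set on the boundary of $F'\times[0,1]$ which restricts to $\Gamma_I$ and $\Gamma_J$ on the ends and makes half a negative twist along the side. The next two results are Theorems 2 and 3 of~\cite{Zar10}.

\begin{THM}\label{thm:algebra}
There is an isomorphism
\[
H_*(\A(F))\cong\bigoplus_{I,J}\SFH(F'\times[0,1],\Gamma_{I\to J}).
\]
The product of the summands $(I,J)$ and $(J',K)$ is zero if $J\ne J'$. If $J=J'$, it is the gluing map $\Psi_{F'}$ to the summand $(I,K)$.
\end{THM}

\begin{THM}\label{thm:module}
For a bordered 3--manifold $Y$ with boundary $F$ there is an isomorphism
\[
H_*(\CFA(Y))\cong\bigoplus_I\SFH(Y,\Gamma_I).
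\]
The summand $(I',J)$ of $H_*(\A(F))$ acts on $\SFH(Y,\Gamma_I)$ by zero if $I\ne I'$. If $I=I'$, it acts by the gluing map $\Psi_{F'}$ to $\SFH(Y,\Gamma_J)$.
\end{THM}

\subsection{The method and earlier work}

The proof has two steps. Given $P$ and $Q$ bordered by the same surface, let $\br PQ$ be the union of $\ol P$ and $Q$ with a negative twist. The first step exhibits a Heegaard diagram for $\br PQ$ whose complex is exactly $\Hom_A(\BSD(P),\BSD(Q))$. Every join takes a pair $\br PW$, $\br WQ$ to $\br PQ$, so composition defines $\Psi_W$. The second step dualizes with respect to the module of a twisted product. This compares any parametrization of a surface with any parametrization of its mirror, and so proves invariance and symmetry at once.

The formula in the first step is known up to homotopy equivalence. For closed surfaces it is due to Lipshitz, Ozsv\'ath and Thurston \cite[Theorem 1 and Corollary 8]{LOT11}, and was found independently by Auroux~\cite{Aur}. Alishahi and Lipshitz~\cite{AL} record the bordered sutured form, following~\cite{Zar10}. The diagram is that of Auroux and Zarev, and Lemma~\ref{lem:AZ-polygons} is the computation of \cite{Aur}, \cite[Proposition 4.1]{LOT11} and \cite[Proposition 3.12]{Zar10}. The treatments in~\cite{LOT11,AL} go through invariants of diagrams with both kinds of arcs and the holomorphic pairing theorem. We count directly in the glued diagram and need neither.

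Our definition is modelled on the statement in \cite[Section 1.5]{LOT11}, proved by Cohen~\cite{Coh}, that for closed surfaces composition is the map of a pair-of-pants cobordism. The functor used in the second step also appears in \cite[Corollary 8]{LOT11}. What we add is the construction of the join from composition, and the argument of Theorem~\ref{thm:mirror}. That argument replaces Zarev's proof of invariance, and does not require knowing that a change of parametrization gives an invertible bimodule.

There is also a contact-geometric gluing map~\cite{HKM,JZ}. Leigon and Salmoiraghi~\cite{LS} identify it with Zarev's, taking the construction of~\cite{Zar10} as input. No contact geometry is used below.

\subsection*{Organization}
Section~\ref{sec:top} rewrites joins in terms of the bracket $\br PQ$. Section~\ref{sec:bordered} states the results we quote and carries out the count of polygons. Section~\ref{sec:join} defines the join map and proves invariance and symmetry. Section~\ref{sec:properties} completes the proof of Theorem~\ref{thm:join}, and Section~\ref{sec:bordered-SFH} proves Theorems~\ref{thm:algebra} and~\ref{thm:module}.

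\section{Topological preliminaries}\label{sec:top}

The definitions in this section are those of~\cite{Zar10}, except for the bracket. Manifolds are compact and oriented, and may be disconnected.

\subsection{Sutured surfaces and manifolds}

A \emph{sutured surface} $\F$ is a surface $F$ without closed components, with a finite set $\Lambda$ that meets every component of $\del F$ and cuts $\del F$ into arcs labelled alternately $S_+$ and $S_-$. Reversing the orientation gives $-\F$. Reversing the orientation and exchanging the labels gives $\ol\F$. A \emph{dividing set} on a surface is a 1--manifold $\Gamma$ that meets every component and cuts the surface into regions labelled alternately $R_+$ and $R_-$. On $\F$ we require that $\del\Gamma=\Lambda$ and $R_\pm\cap\del F=S_\pm$.

A \emph{partially sutured manifold} is a 3--manifold without closed components, with a sutured surface $\F$ in its boundary, called the \emph{border}, and a dividing set on the rest of the boundary with $R_\pm\cap\del F=S_\pm$. Manifolds with borders $\F$ and $-\F$ can be concatenated; we denote this by $\cup$. A \emph{sutured manifold} is one with empty border. It is \emph{balanced} if $\chi(R_+)=\chi(R_-)$. Otherwise its Heegaard diagrams have no generators, and $\SFH=0$.

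The \emph{mirror} $\ol W$, written $-W$ in~\cite{Zar10}, is obtained from $W$ by reversing the orientation and exchanging $R_+$ with $R_-$. If $W$ has border $-\F$, then $\ol W$ has border $-\ol\F$. The \emph{cap} of a dividing set $\Gamma$ on $\F$ is $F\times[0,1]$, with border $-\F$ at height $0$ and dividing set $\Gamma\times\{1\}\cup\Lambda\times[0,1]$.

\subsection{Twisting slices and joins}

The \emph{twisting slice} $\TW_\pm$ is $F\times[0,1]$ with both ends as border. Its sutures run from $(\lambda,0)$ to $(\lambda',1)$ for $\lambda\in\Lambda$. Here $\lambda'$ is the next point of $\Lambda$ along $\del F$ for $\TW_+$, and the previous point for $\TW_-$. Seen from outside, the sutures veer right in $\TW_+$ and left in $\TW_-$, whichever end is taken as the bottom. The two ends are mirrors of each other, and we always label them so as to fit the adjacent pieces. Note that $\TW_+\cup\TW_-$ is a product, and that $\TW_+$ and $\TW_-$ are mirrors.

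\begin{defn}
Let $W$ have border $-\F$, and let $Y_1=X_1\cup W$ and $Y_2=\ol W\cup X_2$ be sutured manifolds. Their \emph{join}, and the \emph{double} of $W$, are
\[
Y_1\Cup_WY_2=X_1\cup\TW_+\cup X_2,\qquad \mathcal D(W)=\ol W\cup\TW_-\cup W.
\]
\emph{Gluing along $(F,\Gamma)$} is the join along the cap of $\Gamma$.
\end{defn}

If $P$ has border $-\F$ and $Q$ has border $-\F\sqcup-\F'$, where $\F'$ may be empty, set
\[
\br PQ=\ol P\cup\TW_-\cup Q .
\]
This has border $-\F'$. For example, $\mathcal D(W)=\br WW$.

\begin{lem}\label{lem:bracket}
\leavevmode
\begin{enumerate}
\item Given a join as above, let $P=\ol{X_1\cup\TW_+}$ and $Q=\TW_+\cup X_2$. Then
\[
Y_1=\br PW,\qquad Y_2=\br WQ,\qquad Y_1\Cup_WY_2=\br PQ .
\]
We call $(P,W,Q)$ the \emph{triple} of the join. The triple of $Y_2\Cup_{\ol W}Y_1$ is $(\ol Q,\ol W,\ol P)$.
\item If $P$ and $Q$ both have border $-\F$, then $\br PQ=\br{\ol Q}{\ol P}$.
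\item $\br P{\TW_+}=\ol P$.
\end{enumerate}
\end{lem}

\begin{proof}
Expand the brackets and cancel adjacent slices of opposite sign.
\end{proof}

\section{Bordered sutured Floer homology}\label{sec:bordered}

All algebras and modules have differentials. We write $\Hom_A(M,N)$ for the complex of all $A$--linear maps, with differential $f\mapsto\del\circ f+f\circ\del$.

\subsection{Arc diagrams and the bordered algebra}

An \emph{arc diagram} $\Z$ is a finite union $\ZZZ$ of oriented intervals with a set $\aaa$ of $2k$ interior points, matched in pairs labelled $1,\dots,k$. Surgery on the pairs must produce no closed component. Attaching a band to $\ZZZ\times[0,1]$ at each pair in $\ZZZ\times\{0\}$ gives a sutured surface $\F(\Z)$, with $S_+=\ZZZ\times\{1\}$. Let $e_i$ be the core of the $i$th band, extended to $S_+$. A \emph{parametrization} of $\F$ is an identification with some $\F(\Z)$. Every sutured surface has one~\cite{Zar09}.

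A \emph{strand} is a pair $(s,t)$ of points of $\aaa$ on the same interval, with $s\le t$. It is \emph{moving} if $s<t$ and \emph{horizontal} otherwise. The horizontal strands at two matched points count as one strand, which may be placed at either point. Strands $(s,t)$ and $(s',t')$ \emph{cross} if $s<s'$ and $t'<t$.

The algebra $A=\A(\Z)$ has as basis the sets of strands whose initial points have distinct labels and whose final points have distinct labels. The product $ab$ concatenates the strands of $a$ with those of $b$. It is zero if the endpoints do not match, or if two strands cross in both factors. The differential is a sum over crossings: it replaces $(s_1,t_2),(s_2,t_1)$ by $(s_1,t_1),(s_2,t_2)$, where $s_1<s_2\le t_1<t_2$. This term is omitted if some strand $(s,t)$ has $s_1<s<s_2$ and $t_1<t<t_2$.

Let $\iota_I$ be the set of horizontal strands with labels in $I$. These elements are orthogonal idempotents with sum $1$. For a moving strand $\rho$, let $a(\rho)$ be the sum of the basis elements whose only moving strand is $\rho$. We have $\A(\Z\sqcup\Z')=\A(\Z)\otimes\A(\Z')$.

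\subsection{The bordered invariants}

A \emph{Heegaard diagram} $\HH=(\Sigma,\balpha,\bbeta)$ consists of a surface with a copy of $\ZZZ$ in its boundary, a family $\bbeta$ of disjoint circles, and a family $\balpha$ of disjoint circles and $k$ arcs. The arcs join the matched points. We call $\del\Sigma\setminus\ZZZ$ the \emph{free boundary}, and require that
\begin{equation}\label{eq:free}
\text{every component of $\Sigma\setminus\balpha$ and of $\Sigma\setminus\bbeta$ meets the free boundary.}
\end{equation}
The diagram represents $\Sigma\times[0,1]$ with 2--handles attached along the $\alpha$--circles at height $0$ and the $\beta$--circles at height $1$. The sutures are the free boundary at height $1/2$, with $R_+$ above. The border is a neighborhood of $\ZZZ\times[0,1]$ and of the $\alpha$--arcs at height $0$. It is $\F(\Z)$ or $-\F(\Z)$, according as $\ZZZ$ is oriented like $\del\Sigma$ or not. Gluing diagrams along $\ZZZ$ concatenates the manifolds.

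Exchanging the names $\alpha$ and $\beta$ turns $\Sigma\times[0,1]$ upside down, so the resulting diagram $\ol\HH$ represents the mirror. Diagrams with $\beta$--arcs will appear only as pieces of larger diagrams, and we assign no invariants to them.

A \emph{generator} $\x$ is a subset of $\balpha\cap\bbeta$ with one point on each circle and at most one on each arc. Let $o(\x)$ be the set of labels of the occupied arcs, and let $\iota(\x)$ be the idempotent of the \emph{complement} of $o(\x)$. A component of $\Sigma\setminus(\balpha\cup\bbeta)$ is an \emph{inner region} if it misses the free boundary. The diagram is \emph{nice} if every inner region is a bigon with no side on $\ZZZ$, or a quadrilateral with at most one side on $\ZZZ$.

A \emph{polygon} is an embedded disc with convex corners, made of inner regions, of one of three kinds: a \emph{bigon}, with sides on $\balpha,\bbeta$; a \emph{rectangle}, with sides on $\balpha,\bbeta,\balpha,\bbeta$; or a \emph{half-strip}, with sides on $\balpha,\ZZZ,\balpha,\bbeta$. Next to $\beta$--arcs, the roles of $\alpha$ and $\beta$ in a half-strip are exchanged. The side on $\ZZZ$ determines a moving strand, the \emph{chord} of the half-strip. A corner is \emph{initial} if the oriented boundary passes there from $\bbeta$ to $\balpha$, and \emph{final} if it passes from $\balpha$ to $\bbeta$. A polygon goes \emph{from $\x$ to $\y$} if $\y$ is obtained from $\x$ by replacing the initial corners with the final ones. It is \emph{empty} if its interior misses $\x$.

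The next theorem lists the Floer theory that we use. It is proved in~\cite{Zar09}, building on \cite[Chapter 8]{LOT18} and~\cite{SW,Juh08}.

\begin{thm}\label{thm:input}
Every partially sutured manifold with parametrized border has a nice diagram $\HH$. Let $A=\A(\Z)$.
\begin{enumerate}
\item If the border is $-\F(\Z)$, then $\BSD(\HH)$ is the left $A$--module $\bigoplus_\x A\iota(\x)\cdot\x$. Its differential $\del\x$ has a term $\y$ for each empty bigon or rectangle from $\x$ to $\y$, and a term $\iota(\x)a(\rho)\y$ for each empty half-strip from $\x$ to $\y$ with chord $\rho$. Up to homotopy equivalence, it depends only on the manifold and the parametrization. If the border is empty, it is the sutured Floer complex $\SFC(\HH)$.
\item If the border is $\F(\Z)$, then $\BSA(\HH)$ is a right $A$--module with the generators as basis, $\x=\x\iota_{o(\x)}$, and no higher actions. Its differential counts empty bigons and rectangles. For a basis element $a=\iota_{o(\x)}a$, the coefficient of $\y$ in $\x a$ counts the collections of half-strips which together go from $\x$ to $\y$ and whose chords are the moving strands of $a$. The collection must have index one: no half-strip may contain in its interior a point of $\x\cap\y$, or both the initial and the final corner of another. Up to $A_\infty$--homotopy equivalence, $\BSA(\HH)$ depends only on the manifold and the parametrization.
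\item Let $Y$ be a bordered manifold in the sense of~\cite{LOT18}, with boundary $F$. Cutting its pointed matched circle at the basepoint gives an arc diagram $\Z$, and $\F(\Z)$ is the complement $F'$ of a disc. Place one suture across that disc. Then $\A(F)=\A(\Z)$ and $\CFA(Y)\simeq\BSA(Y)$.
\end{enumerate}
\end{thm}

These invariants require admissible diagrams. Nice diagrams are always admissible, by the following argument, which comes from~\cite{LMW}. Suppose that all the regions along one side of a $\beta$--circle are inner. In each of them every $\alpha$--edge touches that side, so this set of regions is closed under crossing $\alpha$--edges, contrary to~\eqref{eq:free}. Hence a periodic domain has multiplicity zero somewhere on each side of each $\beta$--circle. If it is nonnegative, its constant jump across the circle must be zero. It is then constant on the components of $\Sigma\setminus\balpha$, and vanishes by~\eqref{eq:free}.

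\subsection{The bracket as a complex of homomorphisms}

We first describe the Auroux--Zarev diagram $\AZ$ of $\Z$. For each interval of $\ZZZ$ take the triangle $\{(s,t):s\le t\}$ in its square, oriented by $dt\wedge ds$. Call the side where $s$ is minimal the \emph{$\alpha$--edge}, and the side where $t$ is maximal the \emph{$\beta$--edge}. With the boundary orientation, each is a copy of the interval, with coordinate $t$ and $s$ respectively. Shorten both slightly, so that their common corner becomes free boundary.

For each matched pair $\{p,p'\}$, glue short intervals of the diagonals centered at $(p,p)$ and $(p',p')$, reversing their orientations. The lines $t=p$ and $t=p'$ then form an $\alpha$--arc, and the lines $s=p$ and $s=p'$ form a $\beta$--arc. These arcs cross at the glued point. The rest of the diagonals is free boundary, so \eqref{eq:free} holds.

\begin{thm}\label{thm:hom}
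Let $\HH_P$ and $\HH_Q$ be nice diagrams for manifolds $P$ and $Q$ with borders $-\F(\Z)$ and $-\F(\Z)\sqcup-\F(\Z')$. Put $A=\A(\Z)$ and $B=\A(\Z')$. Attach $\ol\HH_P$ to the $\beta$--edges of $\AZ$, and $\HH_Q$ to the $\alpha$--edges.
\begin{enumerate}
\item The result is a nice diagram for $\br PQ$, and as left $B$--modules
\[
\BSD(\ol\HH_P\cup\AZ\cup\HH_Q)\cong\Hom_A\bigl(\BSD(\HH_P),\BSD(\HH_Q)\bigr).
\]
\item $\ol\HH_P\cup\AZ$ is a nice diagram for $\ol P\cup\TW_-$, and as right $A$--modules
\[
\BSA(\ol\HH_P\cup\AZ)\cong\Hom_A\bigl(\BSD(\HH_P),A\bigr).
\]
\end{enumerate}
\end{thm}

The proof uses two lemmas about $\AZ$.

\begin{lem}\label{lem:AZ-slice}
The diagram $\AZ$ represents $\TW_-$.
\end{lem}

\begin{proof}
There are no circles, so the manifold is $\Sigma\times[0,1]$. Let $G_\alpha$ be the union of the $\alpha$--edges and $\alpha$--arcs, and define $G_\beta$ likewise. Collapsing the triangles in the $s$-- or the $t$--direction shows that $\Sigma$ is a regular neighborhood of either graph. We may therefore enlarge the two halves of the border to $\Sigma\times\{0\}$ and $\Sigma\times\{1\}$. Each arc of the free boundary then gives a suture from an end of an $\alpha$--edge at height $0$ to an end of a $\beta$--edge at height $1$.

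Slide each $\alpha$--edge forward along $\del\Sigma$, past the corner, onto the $\beta$--edge of its triangle. Keep each of its points $p\in\aaa$ joined to $(p,p)$ by a straight segment. This isotopy carries $G_\alpha$ to $G_\beta$, so it identifies $\Sigma\times[0,1]$ with $F\times[0,1]$ compatibly with both parametrizations.

Along $\del\Sigma$ we meet in turn an $\alpha$--edge, a corner, the $\beta$--edge of the same triangle, a free arc made of pieces of diagonals, the next $\alpha$--edge, and so on. Thus, in $F\times[0,1]$, the suture at a corner runs from the last point of an $\alpha$--edge back to its first point. The suture along a diagonal arc runs from the first point of an $\alpha$--edge back to the last point of the previous one. Every suture moves to the previous point of $\Lambda$, as in $\TW_-$.
\end{proof}

The points of $\balpha\cap\bbeta$ in $\AZ$ are exactly the strands $(s,t)$. The sets with at most one point on each arc are therefore the basis elements of $A$.

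\begin{lem}\label{lem:AZ-polygons}
There are no bigons in $\AZ$, and the empty rectangles from $a$ correspond to the terms of $\del a$. There is an empty half-strip from $a$ to $a'$ with chord $\rho$ on an $\alpha$--edge exactly when $a'=a\cdot a(\rho)$, and on a $\beta$--edge exactly when $a'=a(\rho)\cdot a$. In each case it is unique. The rule of Theorem~\ref{thm:input}(2), applied at the $\alpha$--edges, is right multiplication in $A$.
\end{lem}

\begin{proof}
The inner regions are the rectangular cells of the grid, other than the one at the corner of each triangle. At a glued point, two opposite quadrants belong to regions which are not inner, so a polygon can touch such a point only at a corner. Hence every polygon lies in one triangle, and is a coordinate rectangle there. The possibilities are as follows.
\[
\begin{array}{llll}
\text{polygon}&\text{condition}&\text{initial corners}&\text{final corners}\\ \hline
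{[s_1,s_2]\times[t_1,t_2]}& s_2\le t_1&(s_1,t_2),\ (s_2,t_1)&(s_1,t_1),\ (s_2,t_2)\\
\{s\le s_0\}\times[t_1,t_2]& s_0\le t_1&(s_0,t_1)&(s_0,t_2)\\
{[s_1,s_2]\times\{t\ge t_0\}}& s_2\le t_0&(s_2,t_0)&(s_1,t_0)
\end{array}
\]
The first resolves a crossing. It is empty exactly when that term of the differential is not omitted.

The second appends the chord $(t_1,t_2)$ to the strand $(s_0,t_1)$. Suppose that the same product extends another strand $(s,t)$, with $s<s_0$, to $(s,t')$, where $t'\ge t$. The two strands cross in both factors exactly when $t_1<t\le t'<t_2$. This says that both $(s,t)$ and $(s,t')$ lie in the interior of the half-strip. Every double crossing arises in this way, since of its two strands the one that starts later must move in the second factor. This proves both claims about the $\alpha$--edges.

The third prepends the chord $(s_1,s_2)$ to $(s_2,t_0)$. It creates a double crossing with $(s,t)$ exactly when $s_1<s<s_2$ and $t>t_0$, that is, when $(s,t)$ is in its interior.
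\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
Let $\HH$ be the diagram in part (1). It represents $\br PQ$ by Lemma~\ref{lem:AZ-slice}, and inherits \eqref{eq:free} from its pieces. An inner region of $\HH$ is either an inner region of one piece, or the union of two quadrilaterals along a side. So $\HH$ is nice.

A generator of $\HH$ is a triple $(\x,a,\y)$ of generators of the pieces which occupies each of the $2k$ new circles once. This means that $a\in\iota(\x)A\iota(\y)$, where we use the $A$--factor of $\iota(\y)$. Match this triple with the $A$--linear map $f$ which sends $\x$ to $a\y$ and the other generators to zero. This identifies the underlying $B$--modules. It remains to compare the differentials.

Let $\Pi$ be a polygon in $\HH$, and cut it along the $\alpha$--edges of $\AZ$. The cuts end on $\alpha$--sides of $\Pi$. Each resulting piece contains a $\beta$--side of $\Pi$. Otherwise it would be a union of components of the complement of $\balpha$ in $\HH_Q$ or in $\ol\HH_P\cup\AZ$, contrary to~\eqref{eq:free}. So either there is no cut, or $\Pi$ is a rectangle and a single cut joins its two $\alpha$--sides.

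In the same way, each piece cut out by the $\beta$--edges contains an $\alpha$--side. So no such cut has both ends on one $\beta$--side, and either there is no cut, or $\Pi$ is a rectangle and a single cut joins its two $\beta$--sides. The two kinds of cut cannot both occur, since they would intersect.

Thus $\Pi$ either lies in one piece of $\HH$, or is a union of two half-strips with the same chord, one of them in $\AZ$. Conversely, two such half-strips glue to a rectangle, which is empty exactly when both halves are. A polygon from $\x$ to $\x'$ in $\ol\HH_P$ is a polygon from $\x'$ to $\x$ in $\HH_P$. By Lemma~\ref{lem:AZ-polygons}, the empty polygons from $(\x,a,\y)$ therefore fall into three groups.
\begin{itemize}
\item Those inside $\AZ$ give the map $\x\mapsto(\del a)\y$.
\item Those meeting $\HH_Q$ give the map $\x\mapsto a\,\del\y$. A half-strip from $\y$ to $\y'$ with chord $\rho$ in $\Z$ contributes $a\cdot a(\rho)\,\y'$. All other polygons of $\HH_Q$ contribute as they do to $\del\y$.
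\item Those meeting $\ol\HH_P$ give $f\circ\del$. A bigon or rectangle from $\x'$ to $\x$ in $\HH_P$ contributes $\x'\mapsto a\y$, and a half-strip with chord $\rho$ contributes $\x'\mapsto \iota(\x')a(\rho)a\,\y$.
\end{itemize}
The first two groups add up to $\del\circ f$. This proves (1).

For (2), omit $\HH_Q$. The generator $(\x,a)$ corresponds to the map $\x\mapsto a$, and the same count identifies the differentials. Half-strips on the $\alpha$--edges are not cut by the $\beta$--edges, so they lie in $\AZ$. By Lemma~\ref{lem:AZ-polygons}, the action of $A$ is right multiplication.
\end{proof}

In a diagram for $\br PQ$ with $\Z'$ empty, the number of $\alpha$--circles minus the number of $\beta$--circles is the corresponding number for $\HH_Q$ minus that for $\HH_P$. It follows that doubles, and joins of balanced manifolds, are balanced.

\section{The join map}\label{sec:join}

\subsection{Definition}

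Choose a parametrization $\Z$ of $\F$, with algebra $A$. For each manifold $P$ with border $-\F$ choose a nice diagram $\HH_P$, and write $D(P)=\BSD(\HH_P)$. By Theorem~\ref{thm:hom},
\begin{equation}\label{eq:SFC}
\SFC(\br PQ)=\Hom_A(D(P),D(Q)).
\end{equation}

\begin{defn}
For a join with triple $(P,W,Q)$, the \emph{join map} is the chain map
\[
\Psi_W\co\SFC(\br PW)\otimes\SFC(\br WQ)\to\SFC(\br PQ),\qquad f\otimes g\mapsto g\circ f .
\]
The element $\Delta_W\in\SFC(\br WW)$ is the identity of $D(W)$.
\end{defn}

We use the same symbols on homology.

\subsection{Invariance and symmetry}

Make a second, unrelated set of choices for the mirror surface: a parametrization $\Z'$ of $\ol\F$, with algebra $B$, and a nice diagram for each $\ol P$, with $B$--module $D(\ol P)$.

\begin{thm}\label{thm:mirror}
For all $P$ and $Q$ with border $-\F$ there are isomorphisms
\[
\theta\co H_*\Hom_A(D(P),D(Q))\to H_*\Hom_B(D(\ol Q),D(\ol P)),
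\]
satisfying $\theta(g\circ f)=\theta(f)\circ\theta(g)$ and $\theta(\id)=\id$.
\end{thm}

\begin{proof}
Take the slice $\TW_+$ with border $-\F\sqcup-\ol\F$, parametrized by $\Z\sqcup\Z'$. Let $T$ be the module $\BSD$ of a nice diagram for it. This is a module over $A\otimes B$. For an $A$--module $M$ and a $B$--module $N$, put
\[
M^*=\Hom_A(M,T),\qquad N^*=\Hom_B(N,T).
\]
These are modules over $B$ and $A$, respectively. On homomorphisms, $f\mapsto f^*$ is a chain map which reverses composition and preserves identities. Theorem~\ref{thm:hom}, Lemma~\ref{lem:bracket}(3) and the invariance of $\BSD$ give homotopy equivalences
\begin{equation}\label{eq:dual}
D(P)^*\simeq D(\ol P),\qquad D(\ol P)^*\simeq D(P).
\end{equation}
Fix an equivalence $u_P\co D(P)^*\to D(\ol P)$ for each $P$, and define on homology
\[
\theta(f)=u_P\circ f^*\circ u_Q^{-1}.
\]
This reverses composition and preserves identities.

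By \eqref{eq:SFC} and Lemma~\ref{lem:bracket}(2), the domain and the target of $\theta$ are the sutured Floer homology of the same manifold. They have the same finite dimension, so it suffices to show that $f\mapsto f^*$ is injective on homology. Put $M=D(P)$ and $N=D(\ol Q)$. By~\eqref{eq:dual} we may replace $D(Q)$ with $N^*$. Let $\eta\co N\to N^{**}$ be evaluation, and consider the chain maps
\[
\Hom_A(M,N^*)\xrightarrow{\ f\mapsto f^*\ }\Hom_B(N^{**},M^*)\xrightarrow{\ h\mapsto h\circ\eta\ }\Hom_B(N,M^*).
\]
We have $(f^*\circ\eta)(n)(m)=f(m)(n)$. The two outer complexes both consist of the maps $M\times N\to T$ which are $A$--linear in the first variable and $B$--linear in the second, and the composite only exchanges the variables. It is therefore an isomorphism, and the first arrow is injective on homology.
\end{proof}

\begin{proof}[Proof that $\Psi_W$ is well defined, and of Theorem~\ref{thm:join}(1)]
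By Lemma~\ref{lem:bracket}(1), the join in the opposite order has triple $(\ol Q,\ol W,\ol P)$. Theorem~\ref{thm:mirror} thus says that
\[
\theta\bigl(\Psi_W(f\otimes g)\bigr)=\Psi_{\ol W}\bigl(\theta(g)\otimes\theta(f)\bigr),
\]
whatever choices are made on the two sides. This is symmetry. Now keep the choices for $\ol\F$ fixed, and make two sets of choices for $\F$, giving $\theta_1$ and $\theta_2$. The isomorphisms $\theta_2^{-1}\theta_1$ intertwine the two versions of $\Psi_W$, and identify the two versions of $\Delta_W$.
\end{proof}

\begin{rmk}
Although we do not need it, the results of~\cite{Zar10} show that $\Psi_W$ is equivalent to Zarev's map. In his notation, take $M$ to have no higher actions and $U$, $V$ to be bounded. Then $U\boxtimes M=\Hom_A(A\boxtimes U^\vee,M)$ and $M^\vee\boxtimes V=\Hom_A(M,A^\vee\boxtimes V)$, and the formula of \cite[Proposition 5.2]{Zar10} is composition of these maps. By \cite[Propositions 3.11 and 3.12]{Zar10}, the three modules are the type $A$ invariants of $P$, $W$ and $Q$. The derived equivalence from type $A$ to type $D$ invariants carries this composition to ours.
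\end{rmk}

\section{Properties of the join map}\label{sec:properties}

We may now compute each join map with any convenient diagrams. The two remaining properties then hold on the chain level.

\begin{proof}[Proof of Theorem~\ref{thm:join}(2)]
Let $W$ and $W'$ have borders $-\F$ and $-\F'$, with algebras $A$ and $A'$. As in Lemma~\ref{lem:bracket}(1), write
\[
Y_1=\br PW,\qquad Y_3=\br{P'}{W'},\qquad Y_2=\br{W\sqcup W'}{X},
\]
and choose nice diagrams for $P$, $W$, $P'$, $W'$ and $X$. For $U\in\{P,W\}$ and $U'\in\{P',W'\}$ we have
\[
\br{U\sqcup U'}X=\br U{\br{U'}X}=\br{U'}{\br UX}.
\]
Use for $U\sqcup U'$ the disjoint union of the diagrams, and for the inner brackets the diagrams of Theorem~\ref{thm:hom}. All three descriptions then give the same Heegaard diagram. Theorem~\ref{thm:hom} writes its complex in three ways, which agree on generators:
\begin{align*}
K(U,U')&=\Hom_{A\otimes A'}\bigl(D(U)\otimes D(U'),D(X)\bigr)\\
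&=\Hom_A\bigl(D(U),\Hom_{A'}(D(U'),D(X))\bigr)\\
&=\Hom_{A'}\bigl(D(U'),\Hom_A(D(U),D(X))\bigr).
\end{align*}
Here $K(W,W')$ is the complex of $Y_2$. Joining $Y_1$ replaces $W$ by $P$, and joining $Y_3$ replaces $W'$ by $P'$.

Let $f\in\SFC(Y_1)$ and $f'\in\SFC(Y_3)$. By the second line, $\Psi_W(f\otimes\cdot)$ is precomposition with $f\otimes\id$. By the third, $\Psi_{W'}(f'\otimes\cdot)$ is precomposition with $\id\otimes f'$. By the first, $\Psi_{W\sqcup W'}(f\otimes f'\otimes\cdot)$ is precomposition with $f\otimes f'$. So all three maps in the statement send $f\otimes f'\otimes g$ to $g\circ(f\otimes f')\in K(P,P')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:join}(3)]
Write $Y=\br PW$. The join of $Y$ with $\mathcal D(W)=\br WW$ has triple $(P,W,W)$. It is therefore $\br PW=Y$, and $\Psi_W(f\otimes\Delta_W)=\id\circ f=f$.
\end{proof}

Taking $W$ to be a cap gives the statements about gluing. This completes the proof of Theorem~\ref{thm:join}.

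\section{The bordered invariants in terms of \texorpdfstring{$\SFH$}{SFH}}\label{sec:bordered-SFH}

\subsection{Elementary dividing sets}

Let $\F=\F(\Z)$ be any parametrized sutured surface, with underlying surface $F$ and algebra $A$. For $I\subset\{1,\dots,k\}$, let $\Gamma_I$ be the dividing set whose positive region is a regular neighborhood of $S_+\cup\bigcup_{i\in I}e_i$. Let $W_I$ be its cap, and define $\Gamma_{I\to J}$ by
\[
(F\times[0,1],\Gamma_{I\to J})=\br{W_I}{W_J}.
\]
The diagram in the next lemma is that of \cite[Proposition 6.2]{Zar10}.

\begin{lem}\label{lem:cap}
The cap $W_I$ has a nice diagram for which $D(W_I)=A\iota_I$.
\end{lem}

\begin{proof}
Begin with $\Sigma=F$, with $S_+$ as the copy of $\ZZZ$ and the $e_i$ as $\alpha$--arcs. This represents the cap whose positive region is all of $F$ outside a collar of $S_-$, which is $W_{\{1,\dots,k\}}$.

For each $i\notin I$, attach a 1--handle to $\Sigma$ at the ends of the cocore of the $i$th band. Add the $\beta$--circle formed by that cocore and the core of the new handle. In the 3--manifold, the new 1--handle and 2--handle form a ball attached along a neighborhood of the cocore. The underside of the 1--handle is a strip of $R_-$ which cuts across the band. The result is therefore $W_I$.

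Each $\beta$--circle meets $\balpha$ once, on the corresponding $e_i$. So there is a single generator $\x$, and $\iota(\x)=\iota_I$. There are no inner regions, so the diagram is nice and $\del\x=0$.
\end{proof}

\subsection{Main results}

We prove Theorems~\ref{thm:algebra} and~\ref{thm:module} for an arbitrary $\F(\Z)$.

\begin{thm}\label{thm:general}
\leavevmode
\begin{enumerate}
\item There are isomorphisms $\iota_IH_*(A)\iota_J\cong\SFH(F\times[0,1],\Gamma_{I\to J})$. They identify the product of $\iota_IH_*(A)\iota_J$ and $\iota_JH_*(A)\iota_K$ with the map for gluing along $(F,\Gamma_J)$.
\item If $Y$ has border $\F(\Z)$ and dividing set $\Gamma$, there are isomorphisms $H_*(\BSA(Y))\iota_I\cong\SFH(Y,\Gamma\cup\Gamma_I)$. They identify the action of $\iota_IH_*(A)\iota_J$ with the map for gluing along $(F,\Gamma_I)$.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{eq:SFC} and Lemma~\ref{lem:cap},
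\[
\SFC(\br{W_I}{W_J})=\Hom_A(A\iota_I,A\iota_J)=\iota_IA\iota_J,
\]
where an element of $\iota_IA\iota_J$ acts by right multiplication. The gluing in (1) has triple $(W_I,W_J,W_K)$. Right multiplication by $a$ followed by right multiplication by $b$ is right multiplication by $ab$, so $\Psi(a\otimes b)=ab$.

For (2), put $P=\ol{Y\cup\TW_+}$. Then $Y=\ol P\cup\TW_-$, and $\br P{W_I}=(Y,\Gamma\cup\Gamma_I)$. By Theorem~\ref{thm:hom}(2), the module $\Hom_A(D(P),A)$ represents $\BSA(Y)$. Its summand at $\iota_I$ is
\[
\Hom_A(D(P),A\iota_I)=\SFC(\br P{W_I}).
\]
An element $a\in\iota_IA\iota_J$ acts on this summand by composition with $a\co A\iota_I\to A\iota_J$. This is the join map of the triple $(P,W_I,W_J)$. Any other representative of $\BSA(Y)$ has the same homology as an $H_*(A)$--module.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:algebra} and~\ref{thm:module}]
Apply Theorem~\ref{thm:general} to the arc diagram of Theorem~\ref{thm:input}(3), so that $\F(\Z)=F'$ and $k=2g$. Extend each $\Gamma_I$ to the closed surface by the suture in the disc. Since $\Lambda$ has two points, the twist in $\Gamma_{I\to J}$ is half a negative Dehn twist. The $\iota_I$ are orthogonal idempotents with sum $1$. This gives the direct sum decompositions, and shows that all other products and actions vanish.
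\end{proof}

\end{document}
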